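\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\large On efficient estimation of the noise variance in probabilistic principal component analysis with any number of components}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

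\begin{abstract}
Passemier, Li and Yao found the bias of the maximum likelihood estimator of the noise variance in probabilistic principal component analysis when the number $m$ of components is fixed and the dimension $p$ is proportional to the sample size $n$. We remove both restrictions. With an explicit centring computed from the $m$ largest sample eigenvalues, this estimator satisfies a Berry--Esseen bound that is uniform in $(n,p,m)$, in the loadings and in the law of the components. The noise is Gaussian, and the only other requirement is a gap after the $m$th sample singular value. The same bound holds for a new bias-corrected estimator. When $m$, $p$ and $n$ are proportional, we prove that this estimator is asymptotically locally minimax, with risk $32\sigma^8/\{n^2(b-a)^2\}$, where $[a,b]$ is the limiting range of the noise eigenvalues. If the signal and noise eigenvalues do not separate, no estimator attains the rate $1/n$.
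\end{abstract}

\section{Introduction}

Probabilistic principal component analysis (PPCA) describes $p$-dimensional observations as a signal of low rank in white noise:
\begin{equation}\label{model}
\mathbf y_i=\Lambda\mathbf f_i+\mathbf e_i+\boldsymbol\mu,\qquad i=1,\dots,n+1 .
\end{equation}
The loading matrix $\Lambda$ is $p\times m$, and the errors $\mathbf e_i$ are i.i.d.\ $\mathcal N(0,\sigma^2I_p)$, independent of the components $\mathbf f_i$. We take $n+1$ observations so that $n$ degrees of freedom remain after centring. In the usual model the $\mathbf f_i$ are i.i.d.\ $\mathcal N(0,I_m)$, and we then speak of \emph{Gaussian components}. In that case $\Sigma=\Lambda\Lambda^\top+\sigma^2I_p$ has eigenvalues $t_j=\alpha_j+\sigma^2$ for $j\le m$, in decreasing order, and $t_j=\sigma^2$ for $j>m$.

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of the sample covariance matrix with divisor $n$. Up to this choice of divisor, the maximum likelihood estimator (m.l.e.) of the noise variance is
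\[
\widehat\sigma^2=\frac1{p-m}\sum_{j>m}\lambda_j .
\]
For fixed $p$, $\sqrt n(\widehat\sigma^2-\sigma^2)$ converges to $\mathcal N(0,2\sigma^4/(p-m))$ (Anderson, 1963). In high dimension a bias appears. For Gaussian components, fixed $m$, $p/n\to c>0$ and $\alpha_m>\sigma^2\sqrt c$, the main theorem of Passemier, Li and Yao (2017) states that
\begin{equation}\label{PLY}
\frac{p-m}{\sigma^2\sqrt{2c}}(\widehat\sigma^2-\sigma^2)+\sqrt{\frac c2}\Big(m+\sigma^2\sum_{i=1}^m\frac1{\alpha_i}\Big)\overset{\mathcal D}{\longrightarrow}\mathcal N(0,1).
\end{equation}
They deduce a bias-corrected estimator by substitution.

Several related results are known. For a fixed number of spikes, Jiang (2022) extends \eqref{PLY} to generalized spiked models, and Ch\'etelat and Wells (2014) show that the rate $1/n$ cannot be improved. When $m$ is proportional to $p$, the closest work concerns covariance matrices with a fixed number of distinct eigenvalues. Mestre (2008) estimates these consistently under a separation condition, and Yao, Couillet, Najim and Debbah (2011) prove a central limit theorem (CLT) for his estimator with complex Gaussian data. Rao, Mingo, Speicher and Edelman (2008) use moments in the same setting, and Chhaibi, Gamboa, Kammoun and Velasco (2023) give a Cram\'er--Rao bound on the rate. These results leave open a limit theory that is uniform in $m$, and the best possible variance when the $m$ spikes are unrestricted nuisance parameters.

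This paper answers both questions. First, we obtain one CLT for the m.l.e.\ over the whole range $(n-m)(p-m)\to\infty$, under a gap condition on the sample spectrum. It contains the classical theorem and \eqref{PLY}. It also allows $m$ to be close to $\min(n,p)$, the ratio $p/n$ to tend to $0$ or $\infty$, the spikes to be unbounded, and the components to be non-Gaussian, dependent or deterministic. Secondly, we construct a bias-corrected estimator with the same range of validity. Thirdly, we find the local minimax risk when $m$, $p$ and $n$ are proportional. It shows that the new estimator is efficient and that separation is necessary.

The construction is suggested by the idea of James (1969) and Muirhead (1978) of conditioning on the large sample eigenvalues. The proofs use the resolvent method for Gaussian matrices (Pastur and Shcherbina, 2011), subordination (Biane, 1997), and the Joukowski variable familiar from one-cut ensembles (Johansson, 1998). Stein's method was applied to spectral statistics by Chatterjee (2009) and by Lambert, Ledoux and Webb (2019). Our lower bound compares a score with a linear spectral statistic, as Onatski, Moreira and Hallin (2013) did for likelihood ratios with one weak spike.

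Section 2 states the limit theorems and Section 3 the minimax theorem. The proofs are in Section 4, and Section 5 concludes.

\section{Main results}

Let $0\le m<\min(n,p)$ and put
\[
k=\min(n,p)-m,\qquad K=\max(n,p)-m,\qquad x_j=n\lambda_j,\qquad T=\sum_{j>m}x_j=n(p-m)\widehat\sigma^2 ,
\]
with $x_0=\infty$. For $U,V>0$ and $x>(\sqrt U+\sqrt V)^2$, define
\[
R(x)=\sqrt{(x-U-V)^2-4UV},\qquad \eta(x)=\tfrac12\{x-U-V-R(x)\}.
\]
For a trial value $v>0$ of the noise variance, let
\[
\cP_v(U,V)=kU+KV-\frac{UV}v-\sum_{i=1}^m\eta(x_i).
\]
The critical points of this function are the solutions of
\begin{equation}\label{crit}
\frac Vv+\sum_{i=1}^m\frac{\eta(x_i)+V}{R(x_i)}=k,\qquad
\frac Uv+\sum_{i=1}^m\frac{\eta(x_i)+U}{R(x_i)}=K .
\end{equation}

\begin{lemma}\label{exist}
For each $v>0$, \eqref{crit} has exactly one solution $(U_v,V_v)$ in the domain $U,V>0$, $\sqrt U+\sqrt V<\sqrt{x_m}$. The function $\tau(v)=\cP_v(U_v,V_v)$ is smooth and $\tau'(v)=U_vV_v/v^2>0$.
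\end{lemma}

The following picture motivates these definitions but is not used in the proofs. Given $x_1,\dots,x_m$, the other eigenvalues approximately follow an exponential family with sufficient statistic $T$. They fill the interval with endpoints $(\sqrt U\pm\sqrt V)^2$, and $\tau(\sigma^2)$ approximates the conditional mean of $T$.

Write $d_{\rm K}(Y)$ for the Kolmogorov distance between the law of $Y$ and $\mathcal N(0,1)$.

\begin{theorem}\label{T1}
For every $\delta>0$ there is a constant $C_\delta$ with the following property. Consider model \eqref{model} with any $n,p,m,\Lambda,\sigma^2$ and any joint law of the components. Let $L\ge\min(n,p)$ and $N=\min(K,L)$. Then
\begin{equation}\label{BE}
d_{\rm K}\left(\frac{n(p-m)\widehat\sigma^2-\tau(\sigma^2)}{\sqrt{2U_{\sigma^2}V_{\sigma^2}}}\right)
\le C_\delta\frac{\log(2N)}{\sqrt{kN}}+2\,\P\Big(\sqrt{x_m}-\sqrt{x_{m+1}}<\delta\sigma\sqrt L\Big).
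\end{equation}
\end{theorem}

In particular, the statistic is asymptotically standard normal along any sequence such that $(n-m)(p-m)\to\infty$ and such that, in probability, $(\sqrt{x_m}-\sqrt{x_{m+1}})/\sigma$ tends to infinity and is at least a fixed multiple of $\sqrt{\min(n,p)}$. For $m=0$ and $L=K$ the statistic is a standardized $\chi^2_{np}$ variable, so the order in \eqref{BE} is then exact up to the logarithm.

The gap condition is easy to verify. With fixed $p$ and fixed positive spikes it holds for $L=n$, by the law of large numbers. For any $(n,p,m)$, Weyl's inequality gives it for $L=\max(n,p)$ when the $m$th singular value of the centred signal matrix is at least $3\sigma(\sqrt n+\sqrt p)$. For moderate spikes we have the following criterion.

\begin{proposition}\label{gap}
Assume Gaussian components, fixed $\sigma^2$, $p/n\to c\in(0,\infty)$ and $\limsup m/p<1$. Suppose that a fixed $u>\sigma^2$ satisfies
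\[
\liminf t_m>u,\qquad \limsup\frac1n\sum_{j=1}^p\frac{t_j^2}{(t_j-u)^2}<1 .
\]
Then, for $L=\min(n,p)$ and some $\delta>0$, the probability in \eqref{BE} tends to zero. The spikes need not be bounded.
\end{proposition}

If $m=o(n)$, this condition reads $\liminf\alpha_m>\sigma^2\sqrt c$. Under the assumptions of \eqref{PLY}, equations \eqref{crit} give $U=K\sigma^2+O_P(1)$ and $V=k\sigma^2+O_P(1)$. Moreover, $\lambda_i\to(\alpha_i+\sigma^2)(1+c\sigma^2/\alpha_i)$ gives $\eta(x_i)/n\to c\sigma^4/\alpha_i$. Hence
\[
\frac{\tau(\sigma^2)}n=(p-m)\sigma^2-cm\sigma^2-c\sigma^4\sum_{i=1}^m\frac1{\alpha_i}+o_P(1),
\]
and Theorem \ref{T1} reduces to \eqref{PLY}.

We define the \emph{corrected estimator} $\widetilde\sigma^2$ by
\[
\tau(\widetilde\sigma^2)=T .
\]
By Lemma \ref{exist} there is at most one solution. If there is none, we set $\widetilde\sigma^2=T/(kK)$. Let $(\widetilde U,\widetilde V)$ solve \eqref{crit} for $v=\widetilde\sigma^2$.

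\begin{theorem}\label{T2}
Under the conditions of Theorem \ref{T1}, the bound \eqref{BE} also holds for
\[
\frac{\sqrt{\widetilde U\widetilde V}}{\sqrt2\,\widetilde\sigma^4}\,(\widetilde\sigma^2-\sigma^2).
\]
\end{theorem}

This gives confidence intervals for $\sigma^2$ without estimating any $\alpha_i$. The limit law is unchanged if $m$ is replaced by an estimate that equals $m$ with probability tending to one.

\section{Application to minimax estimation}

In this section the components are Gaussian, $p/n\to c\in(0,\infty)$ and $m/p\to\kappa$, where $0<\kappa<\min(1,1/c)$. Fix $\sigma^2$ and a probability measure $H_1$ with compact support in $(\sigma^2,\infty)$. Put
\[
H=(1-\kappa)\delta_{\sigma^2}+\kappa H_1,\qquad J(u)=c\int\frac{t^2}{|u-t|^2}\,dH(t).
\]
We call $H$ \emph{separated} if $J(u)<1$ for some $u$ strictly between $\sigma^2$ and $\min\supp H_1$. For example, if all spikes equal $\alpha$, this means
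\[
\alpha^{2/3}>\{c(1-\kappa)\sigma^4\}^{1/3}+\{c\kappa(\sigma^2+\alpha)^2\}^{1/3}.
\]
For separated $H$, let $[a,b]$ be the lowest interval in the support of the limiting distribution of the nonzero sample eigenvalues.

For small $\epsilon>0$, let $\Theta_n(\epsilon)$ be the set of PPCA models with $m$ components such that the noise variance $\sigma^2(\Sigma)$ is within $\epsilon$ of $\sigma^2$, and each $t_i$, $i\le m$, is within $\epsilon$ of the quantile of $H_1$ of order $(m-i+\frac12)/m$. The eigenvectors are unrestricted. The local minimax risk is
\[
\mathcal R_n(\epsilon)=\inf_{\check\sigma^2}\ \sup_{\Theta_n(\epsilon)}\ n^2\,\E\{\check\sigma^2-\sigma^2(\Sigma)\}^2,
\]
where the infimum is over all estimators.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] If $H$ is separated, then
\[
\lim_{\epsilon\to0}\liminf_n\mathcal R_n(\epsilon)=\lim_{\epsilon\to0}\limsup_n\mathcal R_n(\epsilon)=\frac{32\sigma^8}{(b-a)^2}.
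\]
This value is attained by $\widetilde\sigma^2$, truncated to any compact interval with $\sigma^2$ in its interior.
\item[(ii)] If $H$ is not separated, then $\mathcal R_n(\epsilon)\to\infty$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

Thus the spikes affect the optimal variance only through the width of the noise spectrum. For the Mar\v cenko--Pastur width $b-a=4\sigma^2\sqrt c$, the constant is $2\sigma^4/c$, in agreement with \eqref{PLY}.

\section{Proofs}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $\langle B_1,B_2\rangle=\tr B_1^\top B_2$. Primes denote derivatives. The symbol $\oint$ includes the factor $1/(2\pi i)$. Lemmas \ref{exist}--\ref{score} and Proposition \ref{gap} are proved in Subsection \ref{comp}.

\subsection{Useful results from random matrix theory}\label{useful}

Let $Z$ be a standard Gaussian matrix. We use concentration of its Lipschitz functions, which include its singular values, and the Poincar\'e inequality
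\[
(\E|\varphi-\E\varphi|^l)^{1/l}\le C\sqrt l\,(\E\|\nabla\varphi\|_2^l)^{1/l},\qquad l\ge2 .
\]
If $Z$ is $K\times j$ with $j\le K$, its singular values have means in $[\sqrt K-\sqrt j,\sqrt K+\sqrt j]$ (Davidson and Szarek, 2001). Stein's bound says that $d_{\rm K}(Y)\le\sup|\E\{f'(Y)-Yf(Y)\}|$, the supremum being over Lipschitz $f$ with $|f|,|f'|\le1$ (Nourdin and Peccati, 2012).

The next four facts are needed only for Proposition \ref{gap} and Theorem \ref{T3}. Let $X=\Sigma^{1/2}Z$ be $p\times n$ with $p/n\to c\in(0,\infty)$, and let $S=XX^\top/n$. Assume that the eigenvalues of $\Sigma$ stay in a compact subset of $(0,\infty)$ and have a limiting distribution $H$. Put
\begin{equation}\label{zetaH}
\zeta(u)=u+cu\int\frac t{u-t}\,dH(t).
\end{equation}
Then $\im\zeta(u)=\{1-J(u)\}\im u$, and $\zeta'=1-J$ on the real line off $\supp H$.

\begin{enumerate}
\item[(R1)] (Silverstein, 1995; Silverstein and Choi, 1995.) The spectral distribution of $X^\top X/n$ converges to a measure $\nu$. For $z\in\C^+$, $u(z)=1/\int(z-x)^{-1}d\nu(x)$ is the only solution in $\C^+$ of $\zeta(u)=z$. If $u_0\notin\supp H$ is real and nonzero and $J(u_0)<1$, then $\zeta(u_0)\notin\supp\nu$ and $u(\zeta(u_0))=u_0$.

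\item[(R2)] (Bai and Silverstein, 1999.) Suppose that a neighbourhood of $[u_1,u_2]\subset(0,\infty)$ contains no eigenvalue of $\Sigma$, and that $J<1$ on it. With probability tending to one, $S$ has no eigenvalue in $[\zeta(u_1),\zeta(u_2)]$, and it has as many eigenvalues above this interval as $\Sigma$ has above $u_2$.

\item[(R3)] (Ledoit and P\'ech\'e, 2011.) For continuous $f$ and $z\in\C^+$, almost surely,
\[
\frac1n\tr\{\Sigma^{-1}f(\Sigma)S(z-S)^{-1}\}\longrightarrow c\int\frac{f(t)}{u(z)-t}\,dH(t).
\]

\item[(R4)] (Bai and Silverstein, 2004.) For polynomials $\phi_1,\phi_2$ and contours enclosing $\supp\nu$,
\[
\cov\{\tr\phi_1(S),\tr\phi_2(S)\}\to2\oint\!\!\oint\phi_1(z)\phi_2(z_1)\Big[\frac{u'(z)u'(z_1)}{\{u(z)-u(z_1)\}^2}-\frac1{(z-z_1)^2}\Big]dz\,dz_1 .
\]
\end{enumerate}
In (R4), convergence of second moments follows from the published convergence in law and the Poincar\'e inequality. By that inequality and Runge's theorem, (R4) extends to smooth compactly supported functions that are holomorphic near $\supp\nu\cup\{0\}$.

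We also need an elementary fact about conformal maps.

\begin{lemma}\label{unif}
Let $\Omega$ be a Jordan domain, symmetric about the real axis, whose boundary meets this axis at $\omega_-<\omega_+$. Let $\zeta$ be meromorphic near $\overline\Omega$ and real on the axis. Suppose that it has just one pole $\omega_0\in\Omega$, which is real and simple with positive residue. Suppose also that $\zeta'(\omega_\pm)>0$ and that $\zeta$ maps $\partial\Omega$ bijectively onto a circle $\Gamma$, preserving orientation. Then there are real $a<b$ inside $\Gamma$ and a univalent function $w$ on $\Omega$, real and increasing on the axis, such that
\[
\zeta=\frac{a+b}2+r\Big(w+\frac1w\Big),\qquad r=\frac{b-a}4,\qquad w(\omega_0)=0,\qquad |w|>1\ \text{on }\partial\Omega .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{T1}}

We may take $\sigma=1$, $\delta\le1$ and $N$ larger than a constant depending on $\delta$. Implicit constants, and the small constant $c_1$ that may change from line to line, depend only on $\delta$. Put
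\[
D=\sqrt{KN},\qquad d=\sqrt{kK},\qquad \varepsilon=(kN)^{-1/2}.
\]
Then $k\le N\le D\le K$ and $K/D=D/N=d\varepsilon$.

\step{Step 1. Reduction and a priori bounds.}
After centring, the $\sqrt{x_j}$ are the singular values of $X=M+\text{(standard Gaussian matrix)}$, where $M$ has rank at most $m$ and is independent of the noise. Condition on $M$. We may assume that the conditional probability in \eqref{BE} is at most $1/2$, since otherwise the conditional bound is trivial.

Transpose if necessary so that $X$ is $(K+m)\times(k+m)$. Rotate so that only the first $m$ rows of $M$ are nonzero. Then
\[
W=X^\top X=A+Z^\top Z,
\]
where $A$ has rank $m$ almost surely and $Z$ is an independent standard Gaussian matrix with $K$ rows.

Let $y=\E\sqrt{x_{m+1}}$. Restricting $W$ to $\ker A$ gives $y\le\sqrt K+\sqrt k$. The inequality $W\succeq Z^\top Z$ gives $\E\sqrt{x_{k+m}}\ge\sqrt K-\sqrt N$, a bound which is trivial if $K<k+m$. Concentration gives $\E\sqrt{x_m}\ge y+\frac34\delta\sqrt L$. Define the set
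\[
\cG=\Big\{\sqrt{x_{k+m}}\ge\sqrt K-3\sqrt N,\quad \sqrt{x_{m+1}}\le y+\tfrac\delta8\sqrt N,\quad \sqrt{x_m}\ge y+\tfrac\delta2\sqrt L\Big\}.
\]
There is a $1$-Lipschitz function $\chi$ of the singular values, with values in $[0,1]$ and support in $\cG$, such that $\P(\chi<1)\le e^{-c_1N}$. Write $\E_\chi\varphi=\E(\chi\varphi)/\E\chi$.

Let $\Gamma$ be the circle with diameter $[z_-,z_+]$, where
\[
z_-=(\sqrt K-3\sqrt N)_+^2-D,\qquad z_+=(y+\tfrac\delta4\sqrt N)^2 .
\]
Then $z_+\asymp K$ and $z_+-z_-\asymp D$. On $\cG$, the circle encloses exactly the $k$ smallest eigenvalues, and all eigenvalues are at distance $\gtrsim D$ from it. We work on the annulus of points within $c_1D$ of $\Gamma$, and shrink it by a constant factor whenever Cauchy's estimates are used.

Put $G=(z-W)^{-1}$ and $g=\tr G$. On $\cG$ we have $\sqrt{x_m}-\sqrt{z_+}\ge\delta\sqrt L/4$, so $x_m-z_+\gtrsim L+\sqrt{LK}$. Since $m\le L$, it follows that
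\begin{equation}\label{apriori}
\|G\|\lesssim\frac1D,\quad \|G\|_1\lesssim\frac ND,\quad \|WG\|\lesssim\frac KD,\quad \|ZG\|^2\le\|XG\|^2\lesssim\frac1N,\quad \sum_{i\le m}\frac{x_i}{(x_i-z_+)^2}\lesssim1 .
\end{equation}

Suppose that $\|\nabla\varphi\|_2\le\ell$ and $|\varphi|\lesssim N^2\ell$ on $\cG$. The Poincar\'e inequality applied to $\chi\varphi$ gives
\begin{equation}\label{conc}
(\E_\chi|\varphi-\E_\chi\varphi|^l)^{1/l}\lesssim\sqrt l\,\ell,\qquad 2\le l\le\log N .
\end{equation}
The same holds conditionally on $A$, provided that $\P(\chi<1\mid A)\le e^{-c_1N}$. The gradient of $\tr(BG)$ is $XG(B+B^\top)G$. By \eqref{apriori}, we may therefore take $\ell\asymp\|B\|/D$ for $\varphi=\tr(BG)$.

\step{Step 2. The value of $g$ in the gap.}
We claim that $\E_\chi g(z_+)<7/8$. In this step $z=z_+$ and $\Xi=XG^2$.

Given the singular values, the singular vectors $u_j,v_j$ of $X$ have density proportional to $\exp(\sum_j\sqrt{x_j}\,u_j^\top Mv_j)$ with respect to Haar measure. Changing the sign of $u_j$ shows that $u_j^\top Mv_j$ has nonnegative conditional mean. Hence $\E_\chi\langle M,\Xi\rangle\ge0$. Gaussian integration by parts then gives $\E_\chi\mathcal I\le Ce^{-c_1N}$, where
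\[
\mathcal I=\operatorname{div}\Xi-\langle X,\Xi\rangle=(K-k+z_+g)\tr G^2+(g-1)\tr(WG^2)+2\tr(WG^3).
\]
On $\cG$ we have $|\mathcal I|\lesssim1$ and $|\tr(WG^3)|\lesssim(K/D)\tr G^2$. Also $0\le\tr(WG^2)=z_+\tr G^2-g$. If $g\ge3/4$, it follows that
\[
\mathcal I\ge\{z_+/2-O(K/D)\}\tr G^2\gtrsim K/D^2=1/N .
\]
If $\E_\chi g\ge7/8$, then by \eqref{conc} the event $g<3/4$ would have probability $O(N^{-2})$. This would give $\E_\chi\mathcal I\gtrsim1/N$, a contradiction. The claim follows.

By \eqref{conc} and Markov's inequality, outside an event of probability $O(N^{-6})$ the matrix $A$ satisfies
\[
\P(\chi<1\mid A)\le e^{-c_1N},\qquad \E_\chi\{g(z_+)\mid A\}\le15/16 .
\]
Fix such an $A$ and rotate so that it is diagonal. From now on $\E$ denotes $\E_\chi(\,\cdot\mid A)$. This changes conditional probabilities by at most $e^{-c_1N}$.

\step{Step 3. First-order approximation of the resolvent.}
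For a diagonal matrix $B$, put
\[
Y_B(z)=\tr(Z^\top ZBG)=\tr\{B(z-A)G\}-\tr B .
\]
In $Y_B'$ the matrix $B$ is always held fixed. Differentiation in $Z$ gives $\operatorname{div}(ZBG)=K\tr(BG)+gY_B-Y_B'$. Thus, for any number $\gamma$ and any bounded Lipschitz $\varphi$,
\begin{equation}\label{loop}
\E\big[\{(1-\gamma)Y_B-K\tr(BG)\}\varphi\big]=\E\big[\{(g-\gamma)Y_B-Y_B'\}\varphi\big]+\E\langle\nabla\varphi,ZBG\rangle,
\end{equation}
up to a term involving $\nabla\chi$. That term is $O(e^{-c_1N}\|\varphi\|_\infty)$ for $B=I$, and $O(e^{-c_1N}\|\varphi\|_\infty\sqrt K\|B\|_2/D)$ in general. It is absorbed in the errors in every use below.

Take $\varphi=1$ and $\gamma=\bar g:=\E g$. As $Z$ has rank at most $N$ and $Z^\top Z\preceq W$, we have $|Y_I|\lesssim NK/D=D$ and $|Y_I'|\lesssim1$. The choice $B=I$ therefore gives
\begin{equation}\label{trace}
(1-\bar g)(K+\E Y_I)=K+O(1).
\end{equation}
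Together with $|\bar g|\lesssim1$, this shows that $|1-\bar g|\asymp1$. Put $\bar\omega=z-K/(1-\bar g)$.

Next let $B$ be the projection on the $j$th coordinate. Then $|Y_B|$ is at most $\|ZG\|$ times the norm of the $j$th column of $Z$. So $Y_B$ and $Y_B'$ are $O(D/N)$ and $O(1/N)$ in $L^2$, and \eqref{loop} gives
\[
(\bar\omega-A_{jj})\,\E G_{jj}=1+O(1/N).
\]

Define
\[
g_A(\omega)=\tr(\omega-A)^{-1},\qquad F=1-g_A,\qquad \zeta(\omega)=\omega+K/F(\omega).
\]
Summing over $j$ gives $\bar g=g_A(\bar\omega)+O(1/D)$. Hence $\zeta(\bar\omega(z))=z+O(D/N)$. On a smaller annulus, this map has a holomorphic inverse within $O(D/N)$ of the identity. Also $|\bar\omega'|\lesssim1$, and $\bar\omega'\ge1$ at real points. Composing $\bar\omega$ with the inverse, we obtain a holomorphic function $\omega(z)$ such that
\[
\zeta(\omega(z))=z,\qquad \omega=\bar\omega+O(D/N),\qquad |\omega'|\lesssim1 .
\]
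At real points, $\omega$ is real and $\omega'>0$.

Put $\cD=(\omega-A)^{-1}$, $g_0=\tr\cD$, $F_0=1-g_0$ and $s=z-\omega=K/F_0$. We have proved that
\begin{equation}\label{entry}
\E G_{jj}=\cD_{jj}\{1+O(1/N)\},\qquad \|\cD\|\lesssim1/D,\qquad \|\cD\|_1\lesssim N/D,\qquad |F_0|\asymp1 .
\end{equation}
Moreover $F_0(z_+)>0$ by Step 2, and $F_0(z_-)>0$ because $g(z_-)<0$. By \eqref{conc} and \eqref{entry}, $\tr\{B(G-\cD)\}$ is $O(\|B\|/D)$ in $L^2$ for diagonal $B$. With Cauchy's formula, they also give
\begin{equation}\label{Q}
Q:=D\sup_\Gamma|g-g_0|\quad\text{satisfies}\quad(\E Q^l)^{1/l}\lesssim\sqrt l,\qquad 2\le l\le\log N .
\end{equation}

\step{Step 4. Second-order approximation.}
Let a subscript $1$ indicate evaluation at $z_1$, and put $Y(z,z_1)=Y_{\cD(z)}(z_1)$. Replacing $G_1$ by $\cD_1$ in this expression gives
\begin{equation}\label{Theta}
\Theta(z,z_1)=s_1\tr(\cD\cD_1)=F_0(z)\Big(1-\frac{z-z_1}{\omega-\omega_1}\Big).
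\end{equation}
The second equality follows from $\tr(\cD\cD_1)=\{g_0(z_1)-g_0(z)\}/(\omega-\omega_1)$ and $s=K/(1-g_0)$. The difference is
\begin{equation}\label{diff}
Y(z,z_1)-\Theta(z,z_1)=\tr\{B_1(G_1-\cD_1)\},\qquad B_1=\cD(z)(z_1-A),\quad\|B_1\|\lesssim K/D .
\end{equation}
It is $O(1/N)$ in $L^2$, and its derivative in $z_1$ is $O(1/(ND))$.

Apply \eqref{loop} with $\gamma=g_0$ and $B=\cD$. Its left side is $F_0\E\{(g-g_0)\varphi\}$. By \eqref{Theta}, at $z_1=z$ we have $F_0-\Theta=F_0/\omega'$ and $\partial_{z_1}\Theta=F_0\omega''/(2\omega'^2)$. Therefore
\begin{equation}\label{second}
\E\{(g-g_0)\varphi\}=\beta\,\E\varphi+\frac{\omega'}{F_0}\E\langle\nabla\varphi,Z\cD G\rangle+O\Big(\frac{\|\varphi\|_\infty}{ND}\Big),\qquad \beta=-\frac{\omega''}{2\omega'} .
\end{equation}

\step{Step 5. Identification of the centring.}
The map $\omega$ is injective. It sends $\Gamma$ to a symmetric Jordan curve that meets the real axis only at $\omega_\pm=\omega(z_\pm)$. Let $\Omega$ be the interior of this curve.

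As $G(z_-)$ is negative definite, \eqref{entry} for an index with $A_{jj}=0$ gives $\omega_-<0$. All poles of $\zeta$ are real and positive. If $\omega_+<\omega_-$, the curve would be negatively oriented and $\zeta$ would be holomorphic in $\Omega$, contradicting the argument principle. So the curve is positively oriented. Consequently $\omega'$ has winding number zero on $\Gamma$, and $\oint\beta\,dz=0$.

The function $F$ is positive at $\omega_\pm$ and non-real off the axis, so it too has winding number zero. Since $dz=d\omega+ds$ and $g_0=1-K/s$,
\[
\oint_\Gamma g_0\,dz=\oint_{\partial\Omega}g_A\,d\omega=\#\{j:A_{jj}\in\Omega\}.
\]
On the other hand $\oint_\Gamma g\,dz=k$. By \eqref{second} with $\varphi=1$, these two integers differ by $O(1/N)$, so they are equal. Thus $\Omega$ contains the eigenvalue $0$ of $A$ and no other. It follows that $F$ has one pole in $\Omega$, and hence one zero $\omega_0>0$, with $F'(\omega_0)>0$.

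Lemma \ref{unif} now provides $a,b,r$ and $w$. Applying it also to the inner circle of the annulus shows that $[a,b]$ is at distance $\gtrsim D$ from $\Gamma$. We have $\zeta(0)=0$ and $\zeta'(0)=1-K/k\le0$, so $-1\le w(0)<0$. Put
\[
V_*=-rw(0),\qquad U_*=-r/w(0).
\]
Then $U_*V_*=r^2$, $U_*+V_*=(a+b)/2$ and $V_*\le U_*$.

Extend $R$ and $\eta$ holomorphically off their cut, and put $\psi=z-U-V-\eta(z)$. Unless stated otherwise, $(U,V)=(U_*,V_*)$. Then $\psi=rw$, $\eta=r/w$ and $dz/R=dw/w$. For $(U,V)$ near this point, Cauchy's formula gives
\begin{equation}\label{contour}
T-\cP_1(U,V)=\oint_\Gamma\psi g\,dz+UV-(K-k)V .
\end{equation}

Replace $g$ by $g_0$ on the right, and compute in the variable $w$. We have
\[
\psi\,dz=r^2(w-w^{-1})\,dw,\quad \partial_U\psi\,dz=-(rw+V)\frac{dw}w,\quad \partial_V\psi\,dz=-(rw+U)\frac{dw}w .
\]
The function $g_0=g_A(\omega)$ equals $1$ at $w=0$. Its only pole is a simple one at $w=-V/r$, where $g_0\,dz$ has residue $k\zeta'(0)=k-K$. After multiplication by $g_0$, the three forms have the following residues.
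\[
\begin{array}{l|ccc}
 & \psi g_0\,dz & \partial_U\psi\,g_0\,dz & \partial_V\psi\,g_0\,dz\\ \hline
w=0 & -UV & -V & -U\\
w=-V/r & (K-k)V & 0 & K-k
\end{array}
\]
So the right side of \eqref{contour}, with $g_0$ in place of $g$, vanishes at $(U_*,V_*)$ together with its gradient. At this point, therefore,
\begin{equation}\label{Delta}
T-\cP_1=\Delta:=\oint_\Gamma\psi(g-g_0)\,dz,\qquad |\partial_U\cP_1|\lesssim\frac{QV_*}N,\qquad |\partial_V\cP_1|\lesssim\frac{QU_*}N .
\end{equation}
For the two bounds we used $\partial_U\psi=-1-(\eta+V)/R$, its analogue for $V$, and $\oint(g-g_0)\,dz=0$. We also used $|\eta|\lesssim UV/D$ and $|R|\gtrsim D$ on $\Gamma$, with $U_*\lesssim K$ and $V_*\lesssim D$.

Finally, $\eta(x_i)\le UV/R(x_i)$ and $x_i-z_+\le R(x_i)\le x_i$. By the last bound in \eqref{apriori}, the left sides of \eqref{crit} for $v=1$ are comparable to $V_*$ and $U_*$. Evaluating \eqref{Delta} at any configuration with $Q\lesssim1$ gives
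\begin{equation}\label{sizes}
V_*\asymp k,\qquad U_*\asymp K,\qquad r\asymp d .
\end{equation}

\step{Step 6. Asymptotic normality of $\Delta$.}
The bias $\beta$ in \eqref{second} cancels exactly. Indeed $\omega'=(d\omega/dw)/\{r(1-w^{-2})\}$, where $d\omega/dw$ is holomorphic and zero-free on $w(\Omega)$. Hence
\[
\oint_\Gamma\psi\beta\,dz=\frac r2\oint w\,d\log(1-w^{-2})=r\oint\frac{dw}{w^2-1}=0 .
\]

Let $\Gamma_1$ be a smaller concentric circle in the annulus, at distance $\asymp D$ from $\Gamma$. Then $\nabla\Delta=2Z\oint_{\Gamma_1}\psi'(z_1)G_1\,dz_1$. Take $\varphi=f(\Delta/(\sqrt2r))$ in \eqref{second}, with $|f|,|f'|\le1$. Multiply by $\psi$, integrate, and use $GG_1=(G_1-G)/(z-z_1)$. This gives
\begin{equation}\label{stein}
\E(\Delta f)=\frac{\E(\cV f')}{\sqrt2r}+O(d\varepsilon),\qquad
\cV=\oint_\Gamma\frac{2\psi\omega'}{F_0}\oint_{\Gamma_1}\psi'(z_1)\frac{Y(z,z_1)-Y(z,z)}{z-z_1}\,dz_1\,dz .
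\end{equation}
With $\Theta$ in place of $Y$, formula \eqref{Theta} turns $\cV$ into
\[
2\oint_\Gamma\oint_{\Gamma_1}\psi(z)\psi'(z_1)\Big(\frac1{z-z_1}-\frac{\omega'(z)}{\omega-\omega_1}\Big)dz_1\,dz=-2\oint_\Gamma\psi\eta'\,dz=2r^2 .
\]
Here the second term integrates to zero, because $\psi'(z_1)\,dz_1=r\,dw$ is holomorphic in $\Omega$. It remains to bound the mean and the fluctuation of $\cV-2r^2$.

\emph{The mean.} Call a holomorphic function on the annulus \emph{regular of size $\ell$} if it is $O(\ell)$ and differs by $O(\ell k/N)$ from a function holomorphic in the whole disc. Regularity is preserved by products, by expectation, and by differentiation, which divides the size by $D$. The contour integral of such a function is $O(\ell Dk/N)$.

Write $G=G^++G^-$ for the contributions of the $m$ large and the $k$ small eigenvalues. The matrix $G^+$ is holomorphic in the disc, and $\|G^-\|_1\lesssim k/D$. By \eqref{entry}, $\cD$ is within $O(k/D)$ in trace norm of the diagonal part of $\E G^+$. So the trace of a fixed $B$ times $j\ge1$ factors $G$ or $\cD$ is regular of size $\|B\|N/D^j$.

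Likewise $Y_I$ is regular of size $D$, since $G^-$ contributes $O(kK/D)$ to it. By \eqref{trace}, so is $s-K$. It follows that
\[
1/F_0=s/K,\qquad \omega'=1-s',\qquad 1/\omega'=1-s\tr(\cD^2)/F_0
\]
are regular of size $1$. Hence $\beta$ is regular of size $1/D$. Since $\cD(z-A)=I+s\cD$, the functions $Y_{B\cD}$ and $Y'_{B\cD}$ are regular of sizes $\|B\|$ and $\|B\|/D$.

For diagonal $B$, apply \eqref{loop} with $B\cD$, $\gamma=g_0$ and $\varphi=1$. Using \eqref{conc} and \eqref{second}, we get
\[
\E\tr\{B(G-\cD)\}=\frac{\beta\,\E Y_{B\cD}-\E Y'_{B\cD}}{F_0}+O\Big(\frac{\|B\|}{ND}\Big).
\]
This function is therefore regular of size $\|B\|/D$. As $B_1$ is affine in $z_1$, the mean of \eqref{diff} is regular of size $1/N$ in $z_1$.

By \eqref{sizes}, $\psi'=1-\eta'$ with $|\eta'|\lesssim k/N$. Also, $1/(z-z_1)$ is holomorphic in $z_1$ inside $\Gamma_1$. So the mean error in the inner integral of \eqref{stein} is $O(k/N^2)$. Hence $|\E\cV-2r^2|\lesssim D^2k/N^2=d^2/N$.

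\emph{The fluctuation.} The gradient of $Y(z,z_1)$ in $Z$ is $2ZG_1B_1G_1$, whose Hilbert--Schmidt norm is $O(1/N)$. The terms containing a factor $G_1^-$ have rank at most $k$, so their norm is $O(\sqrt{k/N}/N)$. The term $2ZG_1^+B_1G_1^+$ is holomorphic in $z_1$ inside $\Gamma_1$. It therefore contributes to \eqref{stein} only through $\eta'$, and so does $Y(z,z)$. Thus $\|\nabla\cV\|_2\lesssim K\sqrt{k/N}=d^2\varepsilon$.

With \eqref{conc}, these two bounds give $\E|\cV/(2r^2)-1|\lesssim\varepsilon$. Stein's bound and \eqref{stein} yield
\begin{equation}\label{CLT}
d_{\rm K}\{\Delta/(\sqrt2r)\}\lesssim\varepsilon .
\end{equation}

\step{Step 7. Return to $\tau$.}
Let $1/v=1+t/d$, and suppose that $\varepsilon(Q+|t|)\le c_1$. Consider $\cP_v/(kD)$ as a function of $\xi=(\xi_1,\xi_2)$, where $U=U_*+D\xi_1$ and $V=V_*+k\xi_2$. By \eqref{Delta} and \eqref{sizes}, its gradient at $\xi=0$ is $O(\varepsilon(Q+|t|))$.

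The Hessian of $\cP_v$ is given in \eqref{hess} below. On the complex ball $|\xi|\le c_1$ we have $|R(x_i)|\asymp|x_i-U-V|\gtrsim x_i-z_+$. So \eqref{apriori} gives $|\rho_1|\lesssim1/D$ and $|\rho_2|\lesssim1$. The Hessian in $\xi$ is therefore bounded on this ball, and so are the third derivatives on a smaller ball. At $\xi=0$ its determinant is at most $-1/v^2$.

The inverse function theorem now gives a real critical point within $O(\varepsilon(Q+|t|))$ of $0$. By Lemma \ref{exist}, it is $(U_v,V_v)$. Since $kD\varepsilon^2=d\varepsilon$, Taylor's formula gives
\begin{equation}\label{taylor}
T-\tau(v)=\Delta+\frac{tr^2}d+O\big(d\varepsilon(Q+|t|)^2\big),\qquad U_vV_v=r^2\{1+O(\varepsilon(Q+|t|))\}.
\end{equation}

By \eqref{Q} and \eqref{CLT}, $Q+|\Delta|/d\lesssim\sqrt{\log N}$ outside an event of probability $O(\varepsilon)$. Taking $t=0$, the statistic in \eqref{BE} then equals $\Delta/(\sqrt2r)+O(\varepsilon\log N)$. Apply \eqref{CLT} and average over $A$ and $M$. \qed

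\subsection{Proof of Theorem \ref{T2}}

Work on the last event. By \eqref{taylor}, $T-\tau(v)$ changes sign as $t$ crosses an interval of length $O(\varepsilon\log N)$ centred at $-d\Delta/r^2$. By Lemma \ref{exist}, the corresponding root is $\widetilde\sigma^2$. Put $\tilde t=d(\widetilde\sigma^{-2}-1)$. The statistic of Theorem \ref{T2} equals
\[
-\frac{\sqrt{\widetilde U\widetilde V}}{\sqrt2\,d}\,\tilde t\,\Big(1+\frac{\tilde t}d\Big)=\frac{\Delta}{\sqrt2r}+O(\varepsilon\log N),
\]
and \eqref{CLT} completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

In this subsection $\zeta$ is the function \eqref{zetaH}.

Suppose that $H$ is separated, and choose $u_+$ between $\sigma^2$ and $\supp H_1$ with $J(u_+)<1$. Then
\[
\zeta(u_+)=u_+\{1-J(u_+)\}+cu_+^2\int t(u_+-t)^{-2}dH>0 .
\]
Let $\Gamma$ be the circle whose diameter joins $-1$ to $\zeta(u_+)$. By (R1), $u(\Gamma)$ bounds a domain $\Omega$ to which Lemma \ref{unif} applies. The pole is $\sigma^2$, with residue $c(1-\kappa)\sigma^4$.

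The injective map $u$ sends the non-real points inside $\Gamma$ into $\Omega$, and those outside $\Gamma$ to the exterior of $\overline\Omega$. Inside $\Gamma$ it is the inverse of $\zeta$ with $|w|>1$, so it has non-real boundary values exactly on $(a,b)$. Hence the interval of Lemma \ref{unif} is the one in the theorem. Its endpoints are critical values of $\zeta$, so they vary continuously when the quantiles of $H$ are moved by uniformly small amounts.

\step{Upper bound.}
Take any sequence of models in $\Theta_n(\epsilon)$, with $\epsilon$ small. Pass to a subsequence along which the population spectrum converges, and denote its limiting noise interval by $[a^\circ,b^\circ]$. Rescale so that the noise variance is $1$.

By Proposition \ref{gap} and concentration, the gap condition fails with exponentially small probability. In the proof of Theorem \ref{T1} we now have $k,K,N,D,d\asymp n$. By \eqref{Q}, the inequality $\varepsilon Q\le c_1$ holds with probability $1-O(n^{-6})$. On that event, $|\Delta|\lesssim nQ$ and \eqref{taylor} give $n|\widetilde\sigma^2-1|\lesssim Q$. After truncation, $n^2(\widetilde\sigma^2-1)^2$ is therefore uniformly integrable.

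Given $A$, $n(\widetilde\sigma^2-1)$ is asymptotically normal with variance $2n^2/r_n^2$. Here $[a_n,b_n]$, of length $4r_n$, is the interval found in Step 5. By the maximum principle, $\{w-w(0)\}g_0$ is bounded on the domain of that step. Thus $g_0(nz)$ continues holomorphically, and is locally uniformly bounded, inside the rescaled contour and away from $[a_n,b_n]/n$. On the contour it approaches the limiting Stieltjes transform, by \eqref{Q}.

By Montel's theorem, every limit of $[a_n,b_n]/n$ contains $[a^\circ,b^\circ]$. The limiting risk is thus at most $32/(b^\circ-a^\circ)^2$. Undo the scaling and let $\epsilon\to0$.

\step{Lower bound.}
We use the following lemma. It says that a small amount of extra noise hides any perturbation that barely moves the limiting spectrum.

\begin{lemma}\label{score}
Let $X=\Sigma^{1/2}Z$ be as in Subsection \ref{useful}. Let $\cF$ be a centred smooth function of $Z$. Assume that $\|\nabla\cF\|=O(n^{-1/2})$ in $L^4$ and that the Hessian of $\cF$ has norm $O(1/n)$ uniformly. Suppose that, for a bounded function $\xi$ and every polynomial $\phi$,
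\[
\cov\{\cF,\tr\phi(S)\}\to\int\phi'(x)\,x\,\xi(x)\,d\nu(x).
\]
Let $\mathbf s$ be the singular values of $X+\sqrt{\epsilon_1}\widetilde Z$, where $\widetilde Z$ is an independent copy of $Z$. Then
\[
\limsup\E\{\E(\cF\mid\mathbf s)^2\}\le\frac1{4\epsilon_1}\int x\,\xi(x)^2\,d\nu(x).
\]
\end{lemma}

\emph{A one-parameter submodel.} Divide the line into cells of length $\epsilon/4$, and spread the $H_1$-mass of each cell uniformly over the preceding cell. This moves the spikes down by at most $\epsilon/2$. If $H$ was separated, it stays separated for small $\epsilon$, and $b-a$ changes by $o(1)$ as $\epsilon\to0$. If it was not, the new $J$ exceeds $1$ on the whole interval from $\sigma^2$ to the new $\supp H_1$, because $t^2/(t-u)^2$ decreases in $t>u$. We keep the notation $H,H_1,J$ for the modified objects.

Let $\Sigma^\circ$ be diagonal, with noise variance $\sigma^2$ and the quantiles of $H_1$ as its $m$ largest eigenvalues. Let $f$ be continuous with $f(\sigma^2)=2\sigma^4$, and put
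\[
\Sigma_\theta=\Sigma^\circ+\frac\theta nf(\Sigma^\circ),\qquad |\theta|\le\theta_0 .
\]
We observe data with covariance $\Sigma_\theta+\epsilon_1I$, where $\epsilon_1=\epsilon/4$, conjugated by a Haar orthogonal matrix. These models belong to $\Theta_n(\epsilon)$ for large $n$. We may reveal $\boldsymbol\mu$, and the difference between $n$ and $n+1$ observations is immaterial in the limit.

The vector $\mathbf s$ of Lemma \ref{score}, for $X=\Sigma_\theta^{1/2}Z$, is then sufficient. Its score is $\E(\dot\ell\mid\mathbf s)$, where
\[
\dot\ell=\frac1{2n}\tr\{\Sigma_\theta^{-1}f(\Sigma^\circ)(ZZ^\top-nI)\}.
\]
The limits below hold along every sequence of values of $\theta$ in $[-\theta_0,\theta_0]$. We have $\cov\{\dot\ell,\tr\phi(S)\}=n^{-1}\E\tr\{\Sigma_\theta^{-1}f(\Sigma^\circ)S\phi'(S)\}$. By (R3), this tends to $\int\phi'd\nu_f$, where the signed measure $\nu_f$ satisfies
\[
\int\frac{d\nu_f(x)}{z-x}=c\int\frac{f(t)}{u(z)-t}\,dH(t).
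\]

\emph{A comparison statistic.} In the separated case, put $\psi=rw$ and $\eta=r/w$ as before. Let $h$ be smooth and compactly supported, equal to $x-(a+b)/2$ near $[0,b]$ and to $\eta(x)$ near the rest of $\supp\nu$. Near $\supp\nu$ we thus have $h(x)=\oint_\Gamma\psi(z)(z-x)^{-1}dz$. Put $\Psi=\tr h(S)$.

Deforming contours in (R4) replaces the integral against $h$ by the integral against $\psi$ over $\Gamma$. For $z_1$ outside $\Gamma$,
\[
2\oint_\Gamma\psi(z)\Big[\frac{u'(z)u'(z_1)}{\{u(z)-u(z_1)\}^2}-\frac1{(z-z_1)^2}\Big]dz=-2\eta'(z_1),
\]
since $\psi$ is holomorphic in $u\in\Omega$. Hence $\cov\{\Psi,\tr\phi(S)\}\to\int\phi'd\nu_h$, where $\int(z-x)^{-1}d\nu_h=2\eta(z)$. The measure $\nu_h$ is $2r^2$ times the semicircle law on $[a,b]$. In particular $\operatorname{var}\Psi\to2r^2$.

In the non-separated case, put $\Psi=0$ and $\nu_h=0$.

\emph{Choice of $f$.} We show that $\nu_f$ can be made arbitrarily close to $\nu_h$. The set $\{J>1\}$ is open and bounded. It contains $\supp H$, because the density of $H_1$ is now bounded below on finitely many intervals. Each of its components meets $\supp H$, by the maximum principle for the subharmonic function $J$. Let $\cK$ be the union of the finitely many components that meet $\supp H_1$.

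In the non-separated case $\sigma^2\in\cK$, and we put $e_0(u)=-2c(1-\kappa)\sigma^4/(u-\sigma^2)$. In the separated case we put
\[
e_0(u)=2\eta(\zeta(u))-\frac{2c(1-\kappa)\sigma^4}{u-\sigma^2},
\]
where $\eta(\zeta(u))$ means $r/w(u)$ in $\Omega$.

In both cases $e_0$ is holomorphic near $(\C\cup\{\infty\})\setminus\cK$ and vanishes at infinity. Only the separated case needs proof. In $\Omega$ the poles at $\sigma^2$ cancel. If $u\notin\overline\Omega\cup\cK$, then $J(u)\le1$. Moving $u$ slightly away from the real axis makes $J<1$. By (R1), the new point is a value of the map $u(\cdot)$, and it is still outside $\overline\Omega$. So $\zeta(u)$ is not inside $\Gamma$, and $\eta\circ\zeta$ is holomorphic near $u$.

Choose in each component of $\cK$ a symmetric, connected, relatively compact open set. Take these sets so large that they cover $\supp H_1$ and that $e_0$ is holomorphic near their complement $\mathcal C$. In each of them, choose a point $t_0$ near which $H_1$ has a positive constant density.

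By Runge's theorem, $e_0$ is a uniform limit on $\mathcal C$ of real linear combinations of the functions $(u-t_0)^{-l}$, $l\ge1$. Each of these is in turn a uniform limit of functions $\int f(t)(u-t)^{-1}dH_1(t)$, with $f$ a multiple of a derivative of a narrow bump. For any $\epsilon_2>0$, we can therefore choose $f$ on $\supp H_1$ so that
\[
e(u)=c\kappa\int\frac{f(t)}{u-t}\,dH_1(t)-e_0(u)
\]
satisfies $|e|\le\epsilon_2$ on $\mathcal C$. By symmetry and Cauchy's estimate, $|\im e(u)|\le C\epsilon_2\im u$ for $u\in\C^+\setminus\cK$. Here $C$ does not depend on $\epsilon_2$.

Now $e(u(z))=\int(z-x)^{-1}d(\nu_f-\nu_h)$. Also
\[
-\im\int\frac{x\,d\nu}{z-x}=c\,\im u(z)\int\frac{t\,dH}{|u(z)-t|^2}\gtrsim\im u(z)
\]
for bounded $z\in\C^+$. Stieltjes inversion gives $\nu_f-\nu_h=x\xi(x)\,\nu(dx)$, with $|\xi|\le C\epsilon_2$.

\emph{Conclusion.} Apply Lemma \ref{score} to $\cF=\dot\ell-\Psi+\E\Psi$. The Fisher information $I_n(\theta)$ of $\mathbf s$ satisfies
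\[
\limsup_n\sup_{|\theta|\le\theta_0}\sqrt{I_n(\theta)}\le\lim_n\sqrt{\operatorname{var}\Psi}+C\epsilon_2/\sqrt{\epsilon_1}.
\]
The noise variance in the submodel is $\sigma^2+\epsilon_1+2\sigma^4\theta/n$. The van Trees inequality (Gill and Levit, 1995), with the squared cosine prior on $[-\theta_0,\theta_0]$, gives
\[
\mathcal R_n(\epsilon)\ge\frac{4\sigma^8}{\sup_\theta I_n(\theta)+\pi^2/\theta_0^2}.
\]
Let $n\to\infty$, then $\theta_0\to\infty$, then $\epsilon_2\to0$. In the non-separated case the bound tends to infinity. In the separated case it tends to $2\sigma^8/r^2=32\sigma^8/(b-a)^2$ for the modified $H$. Letting $\epsilon\to0$ completes the proof. \qed

\subsection{Complementary proofs}\label{comp}

\subsubsection*{Proof of Lemma \ref{exist}}
Differentiation gives
\begin{equation}\label{hess}
-\nabla^2\cP_v=\begin{pmatrix}2V\rho_1&\rho_2\\ \rho_2&2U\rho_1\end{pmatrix},\qquad
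\rho_1=\sum_{i\le m}\frac{x_i}{R(x_i)^3},\quad \rho_2=\frac1v+\sum_{i\le m}\frac{x_i(x_i-U-V)}{R(x_i)^3}.
\end{equation}
On the stated domain, $\rho_1\ge0$ and $\rho_2-2\sqrt{UV}\rho_1\ge1/v$. So the determinant is at most $-1/v^2$, and the left sides of \eqref{crit} define a local diffeomorphism into $(0,\infty)^2$.

This map is proper. The sum of its coordinates tends to infinity when $\sqrt U+\sqrt V\to\sqrt{x_m}$. Away from that boundary, one coordinate tends to zero when $U$ or $V$ does. The map is therefore a covering of the simply connected quadrant, and hence a bijection. The formula for $\tau'$ follows from stationarity. \qed

\subsubsection*{Proof of Lemma \ref{unif}}
By the argument principle, points inside $\Gamma$ have two preimages in $\Omega$ and points outside have one, counted with multiplicity. Since $\zeta'(\omega_\pm)>0$ and $\zeta'\to-\infty$ at $\omega_0$, the function $\zeta$ has a local maximum $a$ on $(\omega_-,\omega_0)$ and a local minimum $b$ on $(\omega_0,\omega_+)$. The count of preimages shows that both lie inside $\Gamma$, that each has a single double preimage, and that $a<b$.

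So $(\zeta-a)(\zeta-b)$ has a meromorphic square root $R$ on $\Omega$. Choose it so that $R/\zeta\to-1$ at $\omega_0$, and put $w=\{\zeta-(a+b)/2+R\}/(2r)$. The stated formula for $\zeta$ holds, and $w$ is holomorphic with a single simple zero.

On $\partial\Omega$, $w$ is one of the two branches of the inverse Joukowski map. Its winding number is $+1$, so it is the branch with $|w|>1$. Thus $w$ is injective on $\partial\Omega$, and hence on $\Omega$. It is real on the axis, and it increases there because $w(\omega_+)>1$ and $w(\omega_0)=0$. \qed

\subsubsection*{Proof of Lemma \ref{score}}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup, and put $\Xi=\Sigma^{1/2}\int_0^\infty e^{-t}P_t\nabla\cF\,dt$. The Gaussian covariance identity reads $\cov(\cF,\varphi)=\E\langle\Xi,\nabla_X\varphi\rangle$. By assumption, $\|\Xi\|=O(n^{-1/2})$ in $L^4$, and the differential $d\Xi$ has norm $O(1/n)$.

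Write $X=\sqrt n\sum_js_ju_jv_j^\top$, and put $\gamma_j=\sqrt n\,\E(u_j^\top\Xi v_j\mid s)$, where $s=(s_j)$. For a bounded function $\varphi$ of $\mathbf s$, let $\varphi_1=\E(\varphi\mid X)$. Then $\E\|\nabla\varphi_1\|_2^2\le\E\varphi^2/\epsilon_1$. By invariance, $\nabla\varphi_1$ is a combination of the $u_jv_j^\top$ with coefficients depending only on $s$. The Cauchy--Schwarz inequality and duality give
\begin{equation}\label{dual}
\E\{\E(\cF\mid\mathbf s)^2\}\le\frac1{\epsilon_1}\,\E\,\frac1n\sum_j\gamma_j^2 .
\end{equation}

Given $s$, the singular vectors have density proportional to $\exp(-\frac12\langle X,\Sigma^{-1}X\rangle)$ with respect to Haar measure. Rotate the pairs $(u_i,u_j)$ and $(v_i,v_j)$ through the same angle, and put $E_{ij}=u_iv_j^\top+u_jv_i^\top$. The velocity of $X$ is $\sqrt n(s_i-s_j)E_{ij}$, and that of $E_{ij}$ is $2(u_jv_j^\top-u_iv_i^\top)$. Integrating $\langle\Xi,E_{ij}\rangle$ by parts in the angle gives
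\[
\frac{2(\gamma_i-\gamma_j)}{n(s_i-s_j)}=\E\big\{\langle d\Xi(E_{ij}),E_{ij}\rangle-\langle\Xi,E_{ij}\rangle\langle\Sigma^{-1}X,E_{ij}\rangle\ \big|\ s\big\}.
\]
The $E_{ij}$, $i<j$, are orthogonal, and $\E\|\Xi\|_2\|\Sigma^{-1}X\|_2=O(n)$. Hence
\[
\E\,\frac1{n^2}\sum_{i\ne j}\frac{|\gamma_i-\gamma_j|}{|s_i-s_j|}=O(1).
\]

The random measures $n^{-1}\sum_j\delta_{(s_j,\gamma_j)}$ are tight, with bounded fourth moments in $\gamma$. Let $\varpi$ be a limit in law along a subsequence. By lower semicontinuity, almost surely,
\[
\iint\frac{|\gamma-\tilde\gamma|}{|s-\tilde s|}\,d\varpi(s,\gamma)\,d\varpi(\tilde s,\tilde\gamma)<\infty .
\]
This forces $\varpi$ to be carried by a graph. Otherwise there would be disjoint closed half-lines $I_1,I_2$ such that $\varpi(\cdot\times I_1)$ and $\varpi(\cdot\times I_2)$ are not mutually singular. Their minimum would be a nonzero measure on the line with finite energy for the kernel $|s-\tilde s|^{-1}$, and no such measure exists.

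For a polynomial $\phi$, the Poincar\'e inequality shows that $\langle\Xi,\nabla\tr\phi(S)\rangle$ has variance $O(n^{-2})$. Its mean is $\cov\{\cF,\tr\phi(S)\}$, and its conditional mean given $s$ is $n^{-1}\sum_j2s_j\gamma_j\phi'(s_j^2)$. Therefore
\[
\int2s\gamma\,\phi'(s^2)\,d\varpi=\int\phi'(x)\,x\xi(x)\,d\nu(x).
\]
Under $\varpi$, the distribution of $s^2$ is the restriction of $\nu$ to $(0,\infty)$. So the graph is $\gamma=s\,\xi(s^2)/2$. The right side of \eqref{dual} thus converges to $(4\epsilon_1)^{-1}\int x\xi^2d\nu$. \qed

\subsubsection*{Proof of Proposition \ref{gap}}
The two hypotheses hold uniformly on a small interval around $u$. For bounded spikes, pass to a subsequence along which the population spectrum converges, and apply (R2).

In general, fix a large $B$ and write $X^\top X=\sum_jt_jz_jz_j^\top$, with independent standard Gaussian vectors $z_j$. Replacing $t_j$ by $\min(t_j,B)$ can only lower $x_m$. Next, restrict $X^\top X$ to the orthogonal complement of the $m_1$ vectors $z_j$ with $t_j>B$. This gives a model with $p-m_1$ variables and $n-m_1$ observations, both of order $n$. Its eigenvalue of rank $m-m_1+1$ is at least $x_{m+1}$.

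Under either modification, the function $nu+\sum_jt_ju/(u-t_j)$ and its derivative change by $O(n/B)$ on the interval considered. For large $B$, (R2) therefore gives the two modified models a common gap of length of order $n$, at height of order $n$. The claim follows. \qed

\section{Conclusions}

Under a gap condition on the sample spectrum, the bias of the m.l.e.\ of the noise variance is described by one explicit function $\tau$ of the large sample eigenvalues, for all dimensions and all numbers of components. Inverting $\tau$ gives an asymptotically normal estimator with a computable standard error. When the number of components is proportional to the dimension, this estimator is locally minimax at every separated spectrum, and at every other spectrum the rate $1/n$ is unattainable.

Three questions remain outside these results. The noise has been assumed Gaussian. The minimax theorem is proved only in the proportional regime. When separation fails, we have shown that the rate is slower than $1/n$, but we have not determined it.

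\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W. (1963). Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} 34, 122--148.
\item Bai, Z. D. and Silverstein, J. W. (1999). Exact separation of eigenvalues of large dimensional sample covariance matrices. \emph{Ann. Probab.} 27, 1536--1555.
\item Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 553--605.
\item Biane, P. (1997). On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46, 705--718.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
\item Ch\'etelat, D. and Wells, M. T. (2014). Noise estimation in the spiked covariance model. arXiv:1408.6440.
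\item Chhaibi, R., Gamboa, F., Kammoun, S. and Velasco, M. (2023). Estimation of large covariance matrices via free deconvolution: computational and statistical aspects. arXiv:2305.05646.
\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 317--366. North-Holland.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.
\item James, A. T. (1969). Tests of equality of latent roots of the covariance matrix. In \emph{Multivariate Analysis II}, 205--218. Academic Press.
\item Jiang, D. (2022). A universal test on spikes in a high-dimensional generalized spiked model and its applications. arXiv:2203.06924.
\item Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 151--204.
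\item Lambert, G., Ledoux, M. and Webb, C. (2019). Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47, 2619--2685.
\item Ledoit, O. and P\'ech\'e, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. \emph{Probab. Theory Related Fields} 151, 233--264.
\item Mestre, X. (2008). Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates. \emph{IEEE Trans. Inform. Theory} 54, 5113--5129.
\item Muirhead, R. J. (1978). Latent roots and matrix variates: a review of some asymptotic results. \emph{Ann. Statist.} 6, 5--33.
\item Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\item Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41, 1204--1231.
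\item Passemier, D., Li, Z. and Yao, J. (2017). On estimation of the noise variance in high dimensional probabilistic principal component analysis. \emph{J. R. Stat. Soc. B} 79, 51--67. arXiv:1308.3890.
\item Pastur, L. and Shcherbina, M. (2011). \emph{Eigenvalue Distribution of Large Random Matrices}. American Mathematical Society.
\item Rao, N. R., Mingo, J. A., Speicher, R. and Edelman, A. (2008). Statistical eigen-inference from large Wishart matrices. \emph{Ann. Statist.} 36, 2850--2885.
\item Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55, 331--339.
\item Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 295--309.
\item Yao, J., Couillet, R., Najim, J. and Debbah, M. (2011). Fluctuations of an improved population eigenvalue estimator in sample covariance matrix models. arXiv:1108.5266.
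\end{list}

\end{document}
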